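# Proof of Kondo screening in charm/bottom nuclei with non-degenerate levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isospin-exchange interaction between a $\bar D$ or $B$ meson and valence nucleons occupying $N$ levels with spacing $d$. For every sufficiently small coupling $g/d>0$ we prove, uniformly in $N$ and without approximating the Hamiltonian, that the meson isospin is screened below the energy $E_*=Nd\,\exp[-d/2g-O((d/g)^{3/4})]$ whenever $d\ll E_*$. The exponent $d/2g$ is that of mean-field theory. The mean-field binding energy is therefore a lower bound on the exact one, to leading order in the exponent. We also prove an upper bound with exponent $d/3g$. The isospin susceptibility is at most of order $1/E_*$ in the limit of dense levels, and the screening survives bounded irregularities of the levels and pairing near the Fermi energy. The main tool is a renormalization-group inequality, derived from the algebra of isospin currents, which remains valid at strong effective coupling.

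## I. Introduction

A $\bar D$ or $B$ meson bound in a nucleus is a heavy impurity with isospin $1/2$. It exchanges isospin with the valence nucleons in the way that a magnetic atom exchanges spin with conduction electrons. One therefore expects the Kondo effect [1,2], in which particle-hole excitations enhance the exchange at low energy until the impurity is screened. This was proposed for nuclear matter by Yasui and Sudoh [3], and has since been extended to other heavy hadrons [4].

Finite nuclei were considered by Yasui [5]. For $N$ degenerate levels he compared the exact binding energy $3Ng/2$ with the value $Ng$ of mean-field theory and the value $1.378Ng$ of the random-phase approximation. He proposed the same method for general level schemes. In a degenerate shell, however, only one orbital couples to the meson. The comparison does not reach the regime of many distinct levels, where the mean-field binding energy is exponentially smaller than the fluctuation energy that has been neglected.

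Three kinds of results are available in this regime.

(i) Scaling arguments [6], the numerical renormalization group [7] and Fermi-liquid theory [8] give the accepted picture, including the exponent $d/2g$. Finite level spacings were studied in Refs. [9,10]. These methods do not come with error bounds. The Bethe ansatz [11] solves a continuum model with its own cutoff scheme, rather than the Hamiltonian with a finite band. Variational states bound the total energy, but miss contributions much larger than the Kondo scale [12].

(ii) Rigorous results for the Hamiltonian itself concern the total spin and ordering of the lowest states [10,13] and the occupation numbers [14,15]. They do not give a screening energy. Other mathematical work treats the related spin-boson model [16] and a hierarchical version of the Kondo model [17].

(iii) The ground-state energy of any given impurity model can now be computed to a prescribed accuracy in polynomial time [18,19]. This does not decide whether screening occurs for all small couplings and arbitrarily large $N$.

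Here we prove screening for the Hamiltonian of Ref. [5] with non-degenerate levels. The value of the exponent is the expected one. What is new, to our knowledge, is a proof of screening and of finite susceptibility for a finite-band Kondo Hamiltonian at weak coupling. The bounds hold for all low-lying states, need no particle-hole symmetry, and are stable under perturbations of the levels.

Section II defines the model and the binding energy and states the results. Section III derives them. Section IV treats isospin breaking, irregular levels and pairing, and Section V concludes. The estimates at the band edges are proved in the Appendix.

## II. Hamiltonian and binding energy for non-degenerate levels

### A. Model setup

The Hamiltonian of Ref. [5] can be written as

$$
H=\sum_{k=1}^N\epsilon_k\,c_{k\alpha}^\dagger c_{k\alpha}+\frac g2\,\sigma^a\,\psi^\dagger\tau^a\psi-E_0,\qquad \psi_\alpha=\sum_{k=1}^Nc_{k\alpha}. \tag{1}
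$$

Here $\sigma^a=2T_a$ and $\tau^a$ are the Pauli matrices of the meson and of the nucleon, and repeated isospin indices are summed. We take $g>0$ and

$$
\epsilon_{k+1}-\epsilon_k=d,\qquad \epsilon_1\le-\zeta Nd,\qquad \epsilon_N\ge\zeta Nd, \tag{2}
$$

with a fixed $\zeta\in(0,1/2)$.

We allow two state spaces. The first is the whole Fock space, with $\epsilon_k$ measured from the chemical potential. The second is a sector of fixed nucleon number, with $\epsilon_k$ measured from its free Fermi level. The constant $E_0$ is chosen so that the lowest eigenvalue of $H$ on the state space is zero. The spectrum of the interaction lies in $[-3Ng/2,Ng/2]$, so in both cases $H\ge-2Ng$ on the whole Fock space.

### B. Binding energy

Let $\Pi_\omega$ project onto the states with $H\le\omega$. We define

$$
M(\omega)=\|\Pi_\omega\sigma^3\Pi_\omega\|,\qquad E_{\rm B}=\inf\{\omega:\ M(\omega)>1/2\}. \tag{3}
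$$

Thus $M(\omega)$ is the largest polarization that the meson can have in any superposition of states below $\omega$. By isospin symmetry it does not depend on the direction. The binding energy $E_{\rm B}$ is the energy needed to release the meson isospin.

For one nucleon in a degenerate shell with $N\ge2$, the only state below $3Ng/2$ is the isosinglet. At that energy $M$ jumps from $0$ to $1$. Hence $E_{\rm B}=3Ng/2$, which is the exact binding energy of Ref. [5].

For a symmetric band, the mean-field Hamiltonian of Ref. [5] gives the gap equation

$$
\frac1g=\frac2\pi\int_0^\infty\frac{S(z)\,dz}{1+|\Delta_{\rm MF}|^2S(z)},\qquad S(z)=\sum_k\frac1{z^2+\epsilon_k^2}. \tag{4}
$$

For dense levels $S(z)\simeq\pi/(zd)$ inside the band. This yields the standard scale $\pi|\Delta_{\rm MF}|^2/d\sim Nd\,e^{-d/2g}$ [2]. Equation (4) is used only for comparison.

### C. Exact bounds

Fix $\nu\in(1/2,1)$. Throughout, $C$ denotes positive constants that depend only on $\zeta$ and $\nu$ and may change from line to line. There is a $g_0(\zeta,\nu)>0$ such that the following statements hold for $0<g/d\le g_0$ and all $N$.

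**Result 1 (screening).** For every $\omega\ge d$,

$$
M(\omega)\le\Big(\frac{\omega}{E_*}\Big)^{\nu},\qquad E_*=Nd\,\exp\Big[-\frac d{2g}-C\Big(\frac dg\Big)^{3/4}\Big]. \tag{5}
$$

**Result 2 (cost of polarization).** Every normalized state satisfies

$$
\langle H\rangle+d\ \ge\ C^{-1}E_*\,\langle\sigma^3\rangle^2. \tag{6}
$$

**Result 3 (no screening at high energy).** On the whole Fock space, for $\omega\ge d$,

$$
1-M(\omega)^2\le\frac{C\,g/d}{(1-\xi)^2}\qquad\text{if}\quad \xi\equiv\frac{3g}2\sum_{|\epsilon_k|>\omega}\frac1{|\epsilon_k|}<1. \tag{7}
$$

## III. Current-algebra approach to Kondo effect

In this section we set $d=1$.

### A. Introducing isospin currents

The nucleon operators obey

$$
[c_{k\alpha},H]=\epsilon_kc_{k\alpha}+F_\alpha,\qquad F_\alpha=\frac g2\sigma^a(\tau^a\psi)_\alpha,\qquad\|F_\alpha\|\le\tfrac32g\sqrt N. \tag{8}
$$

Following Affleck and Ludwig [20], we include the impurity in the currents:

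$$
L_q^a=\sigma^a+\sum_kc_k^\dagger\tau^ac_{k+q},\qquad L^a_{-q}=L_q^{a\dagger}. \tag{9}
$$

The sum runs over those $k$ for which both levels exist. Below, $1\le p,q\le\zeta N/2$.

The commutator of two bilinears is the bilinear of the matrix commutator. This gives

$$
[L_q^a,\sigma^b]=2i\varepsilon_{abc}\sigma^c,\qquad [L_q^a,L_{-p}^b]=2i\varepsilon_{abc}L^c_{q-p}+2q\,\delta_{ab}\delta_{qp}-Z^{ab}_{qp}, \tag{10}
$$

where

$$
Z^{ab}_{qp}=\sum_{k>N-q}c_k^\dagger\tau^a\tau^bc_{k+q-p}+\sum_{k\le p}(\tau^b\tau^a)_{\alpha\beta}\,c_{k+q-p,\beta}\,c_{k\alpha}^\dagger .
$$

Let $\psi^{\rm t}$ and $\psi^{\rm b}$ be the sums of $c_k$ over the top $q$ and the bottom $q$ levels. In the commutator of the interaction with $L^a_q$, the bulk terms cancel by isospin symmetry. What remains is

$$
\frac g2\sigma^b\big(\psi^{{\rm t}\dagger}\tau^a\tau^b\psi-\psi^\dagger\tau^b\tau^a\psi^{\rm b}\big).
$$

Moving $\psi^{\rm b}$ to the left produces the term $-gq\sigma^a$. We obtain the exact equation of motion

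$$
[H,L_q^a]=-qL_q^a+q\gamma\sigma^a+R_q^a,\qquad\gamma=1-g, \tag{11}
$$

$$
R_q^a=\frac g2\sigma^b\Big[\psi^{{\rm t}\dagger}\tau^a\tau^b\psi+(\tau^b\tau^a)_{\alpha\beta}\psi^{\rm b}_\beta\psi_\alpha^\dagger\Big]. \tag{12}
$$

The factor $\gamma$ corresponds to the known shift of the impurity gyromagnetic ratio in the bosonized model [21]. Screening will follow from $\gamma<1$.

The operators $Z$ and $R$ involve the band edges and are small at low energy. Put $f_q=q/(H+q)$. The Appendix shows that, for $0\le x\le\zeta N/8$,

$$
\|\Pi_xZ_{qp}\Pi_x\|\le Cg^2, \tag{13a}
$$

$$
\|R_q^\dagger(H+q)^{-1}\|\le Cg\big(g+\sqrt{q/N}\big), \tag{13b}
$$

$$
\|R_q^\dagger(H+q)^{-1}\sigma^b\Pi_x\|\le Cg^2\big(q/N+\|f_q\sigma^b\Pi_x\|\big). \tag{13c}
$$

We omit isospin indices where they play no role.

Equation (11) can be rearranged as

$$
L_q\Pi_x=\gamma f_q\sigma\Pi_x+(H+q)^{-1}R_q\Pi_x+q^{-1}f_qL_q\Pi_xH. \tag{14}
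$$

Multiply it on the left by $1-\Pi_{x-q/2}$. The last term then has norm at most $x/(x+q/2)$ times that of the left side. Therefore

$$
\|(1-\Pi_{x-q/2})L_q\Pi_x\|\le(1+2x/q)\big(\|f_q\sigma\Pi_x\|+Cg\big). \tag{15}
$$

For $q>2x$ the projector $\Pi_{x-q/2}$ vanishes, and Eqs. (13b), (14) and (15) give

$$
\|L_q\Pi_x\|\le C,\qquad L_q\Pi_x=\gamma f_q\sigma\Pi_x+O\big(x/q+g^2+\sqrt{q/N}\big). \tag{16}
$$

Errors in operator equations are always measured in the operator norm.

Next let $P$ be a spectral projector of $H$ on energies above $X\ge x+2q$, and put $Y=PL_{-q}\Pi_x$. The adjoint of Eq. (11) reads $(H-q)Y=YH-P(q\gamma\sigma+R_q^\dagger)\Pi_x$. Since $\|(H-q)Y\|\ge(X-q)\|Y\|$ and $\|YH\|\le x\|Y\|$, we find

$$
\|PL_{-q}\Pi_x\|\le\frac2{X-x}\Big[q\|P\sigma\Pi_x\|+Cg(x+q)\Big]. \tag{17}
$$

Finally, consider an average $A=\sum_qa_qL_q^a$ with $a_q\ge0$ and $\sum_qa_q=1$. Equations (10) and (13a) imply

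$$
\|A^\dagger\Pi_x\|^2\le\|A\Pi_x\|^2+2\kappa+Cg^2,\qquad\kappa=\sum_qq\,a_q^2. \tag{18}
$$

### B. Screening at low energy

#### 1. Inequality between two energy scales

We introduce

$$
W(\omega)=\frac13\Big\|\sum_a(\Pi_\omega\sigma^a\Pi_\omega)^2\Big\|,\qquad y(\omega)=1-\gamma\sqrt{W(\omega)}. \tag{19}
$$

The function $W$ is non-decreasing, and $M^2/3\le W\le1$. It follows that $g\le y\le1$ and $1-W\le2y$. The quantity $y$ plays the role of the running coupling.

Let $\omega\ge1$, $K\ge1$ and $g^2\le\eta\le\zeta/2$, and suppose that $\Omega\equiv\omega e^K\eta^{-4}\le\eta^2N$. Write $W=W(\omega)$, $y=y(\omega)$ and $\delta=W(\Omega)-W(\omega)$. We shall show that

$$
2yW\le\sqrt\delta\,\Big(K^{-1/2}+C\sqrt{y+\eta}\Big)+C\eta. \tag{20}
$$

The mechanism is that of the orthogonality catastrophe [22]. Acting with $\sigma^a$ on a low-lying state necessarily creates current excitations between $\omega$ and $\Omega$, with an amplitude fixed by $y$.

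*Averaged currents.* Put $r=\lceil\omega/\eta\rceil$, and let $A_j^a$ be the mean of $L_q^a$ over the block $jr<q\le(j+1)r$. With $j_0=\lceil1/\eta\rceil$ and $j_1=\lceil j_0e^K\rceil$, define

$$
A^a=\sum_{j=j_0}^{j_1}w_jA_j^a,\qquad w_j=\frac1{jS},\qquad S=\sum_{j=j_0}^{j_1}\frac1j\ge K.
$$

Every $q$ that occurs lies between $\omega/\eta$ and $\eta\Omega$. Moreover $w_j\le\eta$ and $\kappa\le\sum_j(j+1)w_j^2\le K^{-1}+\eta$.

We abbreviate $\Pi=\Pi_\omega$, $\Pi^\perp=1-\Pi$, $s^a=\Pi\sigma^a\Pi$ and $\ell^a=\Pi^\perp\sigma^a\Pi$. Let $f$ be the average of $f_q$ with the weights of $A^a$. It satisfies $0\le f\le1$, $(1-f)\Pi=O(\eta)$ and $f(1-\Pi_\Omega)=O(\eta)$. Equations (16) and (17) give

$$
A^a\Pi=\gamma f\sigma^a\Pi+O(\eta),\qquad \Pi A^a\Pi=\gamma s^a+O(\eta),\qquad(1-\Pi_\Omega)A^{a\dagger}\Pi=O(\eta). \tag{21}
$$

We also need the commutator

$$
\Pi[A^a,A^{b\dagger}]\Pi=2\kappa\delta_{ab}\Pi+2i\gamma\varepsilon_{abc}s^c+O(\eta). \tag{22}
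$$

By Eq. (10), the current term in $[A_j^a,A_l^{b\dagger}]$ is $2i\varepsilon_{abc}B^c_{j-l}$. Here $B_{j-l}$ is the mean of $L_{q-p}$ over the two blocks, and it depends only on $j-l$.

For $|j-l|\ge2$ we have $|q-p|>r$. Equation (16) and its adjoint then give $\Pi B^c_{j-l}\Pi=\gamma s^c+O(\eta)$.

For $|j-l|\le1$ we evaluate $B_{j-l}$ from the same commutator with $j,l\in\{1,2\}$. These two blocks have $\kappa\le3$, so Eqs. (13a), (16) and (18) give $\|\Pi B_{j-l}\Pi\|\le C$. The total weight of such pairs is at most $3\eta$. This proves Eq. (22).

*Trial vectors and their norm.* Choose a normalized $\Psi=\Pi\Psi$ with $\sum_a(s^a)^2\Psi=3W\Psi$. Define

$$
\Phi^c=s^c\Psi,\qquad X^a=\varepsilon_{abc}\,\Pi^\perp A^{b\dagger}\Phi^c.
$$

The definition of $W$ gives

$$
\sum_c\|\Phi^c\|^2=3W,\qquad\sum_a\|\ell^a\Psi\|^2=3(1-W),\qquad\sum_a\|(\Pi_\Omega-\Pi)\sigma^a\Psi\|^2\le3\delta. \tag{23}
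$$

From the Pauli algebra, $\ell^a\Phi^c=i\varepsilon_{ace}\ell^e\Psi-\Pi^\perp\sigma^a\ell^c\Psi$. Hence

$$
\|\ell^a\Phi^c\|^2\le12(1-W)\le24y. \tag{24}
$$

The same algebra gives $[s^a,s^b]=2i\varepsilon_{abc}s^c-\ell^{a\dagger}\ell^b+\ell^{b\dagger}\ell^a$. Combining this with Eqs. (21) and (22), we obtain

$$
\begin{aligned}
\Pi A^a\Pi^\perp A^{b\dagger}\Pi&=\Pi[A^a,A^{b\dagger}]\Pi+\Pi A^{b\dagger}A^a\Pi-\Pi A^a\Pi A^{b\dagger}\Pi\\
&=2\kappa\delta_{ab}\Pi+2i\gamma g\,\varepsilon_{abc}s^c+\gamma^2\big(\ell^{a\dagger}\ell^b-\ell^{b\dagger}\ell^a+\ell^{b\dagger}f^2\ell^a\big)+O(\eta).
\end{aligned}
$$

We take matrix elements between the vectors $\Phi^c$, and use Eq. (24) and $g\le y$. The result is

$$
\sum_a\|X^a\|^2\le12\kappa+C(y+\eta). \tag{25}
$$

*Overlap.* Let $\mathcal O=\sum_a\langle X^a,\sigma^a\Psi\rangle$. The part of $X^a$ above $\Omega$ is $O(\eta)$ by Eq. (21). The Schwarz inequality with Eqs. (23) and (25) therefore gives

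$$
|\mathcal O|\le\sqrt{3\delta}\,\sqrt{12\kappa+C(y+\eta)}+C\eta. \tag{26}
$$

We can also evaluate $\mathcal O=\varepsilon_{abc}\langle\Phi^c,A^b\Pi^\perp\sigma^a\Psi\rangle$ directly, by writing

$$
A^b\Pi^\perp\sigma^a=[A^b,\sigma^a]+\sigma^aA^b-A^b\Pi\sigma^a.
$$

Put $t=\varepsilon_{abc}\langle\Phi^c,s^as^b\Psi\rangle$. The first term contributes exactly $-12iW$. By Eq. (21), the third contributes $\gamma t+O(\eta)$, and the second contributes

$$
\gamma t+\gamma\varepsilon_{abc}\langle\ell^a\Phi^c,f(\Pi_\Omega-\Pi)\sigma^b\Psi\rangle+O(\eta).
$$

With Eqs. (23) and (24) this gives

$$
\mathcal O=-12iW+2\gamma t+O\big(\sqrt{y\delta}+\eta\big). \tag{27}
$$

To bound $t$, we use $\sum_a(s^a)^2\le3W$ and $\|(s^b)^2\Psi\|\ge\|\Phi^b\|^2$. They imply

$$
\sum_{a\ne b}\|s^as^b\Psi\|^2\le9W^2-\sum_b\|\Phi^b\|^4\le6W^2.
$$

The Schwarz inequality now yields $|t|\le\sqrt{6W}\sqrt{6W^2}=6W^{3/2}$. Thus Eq. (27) gives

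$$
|\mathcal O|\ge12Wy-C\big(\sqrt{y\delta}+\eta\big).
$$

Comparison with Eq. (26) proves Eq. (20).

#### 2. Weak-coupling region and crossover

Let $y_0$ be a small constant and let $g\le v\le y_0$. In Eq. (20) we choose

$$
K=v^{-1/2},\qquad\eta=v^2,\qquad\Omega\le v^4N,\qquad\omega=\Omega\,v^8e^{-K}\ge1.
$$

Suppose that $y(\Omega)\ge v$. If $y(\omega)\le2v$, then $W(\omega)\ge(1-2v)^2$, and Eq. (20) gives $\delta\ge4v^{3/2}(1-Cv^{1/4})$. Since $y(\omega)-y(\Omega)\ge\gamma\delta/2$, we find

$$
y(\omega)\ge v+2v^{3/2}(1-C_1v^{1/4}) \tag{28}
$$

with a fixed constant $C_1$. If $y(\omega)>2v$, Eq. (28) holds trivially.

We start from $v_0=g$ and $\omega_0=g^4N$, where $y(\omega_0)\ge v_0$. Let $v_{j+1}$ be the right side of Eq. (28) at $v=v_j$, and let $\omega_{j+1}=\omega_jv_j^8e^{-1/\sqrt{v_j}}$. Then $y(\omega_j)\ge v_j$ as long as $\omega_j\ge1$. Each step satisfies

$$
\ln\frac{\omega_j}{\omega_{j+1}}=v_j^{-1/2}+8\ln\frac1{v_j}\le\frac12\Big(\frac1{v_j}-\frac1{v_{j+1}}\Big)\big(1+Cv_j^{1/4}\big).
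$$

We stop when $v_j$ first reaches $y_0$. The sum of the right sides is at most $1/2g+C\int_0^{1/g}x^{-1/4}dx$. Therefore

$$
y(\omega)\ge y_0\qquad\text{for}\quad1\le\omega\le E_1\equiv N\exp\Big(-\frac1{2g}-Cg^{-3/4}\Big). \tag{29}
$$

Equation (20) also carries us through the crossover, because it does not require $y$ to be small. Given $w>0$, take $K=1$ and a fixed $\eta$ with $C\eta\le y_0w$. For sufficiently small $g$, Eq. (20) applies to every such window with $\Omega\le E_1$.

Whenever $W(\omega)\ge w$, it gives $\delta\ge(y_0w/C)^2$. Since $W\le1$, this can happen in only a bounded number of consecutive windows. Hence, for every $\mu>0$, there is a constant $c_\mu>0$ such that

$$
M(c_\mu E_1)\le\mu, \tag{30}
$$

provided that $c_\mu E_1\ge1$ and that $g$ is small enough in terms of $\mu$.

#### 3. Screened region

Once $M$ is small, the currents act almost as free oscillators. We use this to prove the following statement. There are constants $\Lambda>1$ and $u_0>0$ such that, for $\omega\ge1$, $\Omega=\Lambda\omega$, $g\le u_0$ and $\Omega/N\le u\le u_0$,

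$$
M(x)\le u\,(x/\Omega)^\nu\ \text{ for all }x\ge\Omega\quad\Longrightarrow\quad M(\omega)\le u\Lambda^{-\nu}. \tag{31}
$$

The argument is an operator version of the complex rotation of McBryan and Spencer [23].

Take a large integer $K$, and put

$$
m=2K,\qquad q_0=\lfloor2\omega\rfloor+1,\qquad Q=\lceil q_0e^K\rceil,\qquad\Lambda=(8m+9)e^K.
$$

Then $\omega+2(m+1)Q\le\Omega$. Let $A$ be the average of $L_q^3$ over $q_0\le q\le Q$ with weights $a_q\propto1/q$, so that $\kappa\le1/K$. In this subsection, $O(\cdot)$ and $o(\cdot)$ refer to the limit $u_0\to0$ at fixed $K$, uniformly in all other parameters.

*Sums over energies.* Let $P_0=\Pi_\Omega$ and $P'=\Pi_{\Omega-2Q}$, and let $P_j=\Pi_{2^j\Omega}-\Pi_{2^{j-1}\Omega}$ for $j\ge1$. By hypothesis, $M_j\equiv M(2^j\Omega)\le\min(1,2^{j\nu}u)$. With $\theta=(1-\nu)/2\nu$ we have $M_j^2\le M_j^{1+\theta}$, and so

$$
\sum_j2^{-j}M_j\le Cu,\qquad\sum_j2^{-j}M_j^2\le Cu^{1+\theta}. \tag{32}
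$$

Since $\|f_qP_j\|\le2^{1-j}$, it follows that $\|f_q\sigma^aP_0\|=O(u)$ and $\|P_0\sigma^af_q\sigma^bP_0\|=o(u)$.

*Lowering.* Equation (15) now gives

$$
A\Pi_\omega=o(1),\qquad(1-\Pi_{x-\omega})A\Pi_x=o(1)\quad(x\le\Omega), \tag{33}
$$

and the same holds for each $L_q^3$ separately.

In particular, $\|A\Pi_x\|\le\|A^\dagger\Pi_{x-\omega}\|+o(1)$. We alternate this inequality with Eq. (18) at most $\Lambda+1$ times, starting from $\Pi_x=0$ for $x<0$. This shows that $\|AP_0\|$ and $\|A^\dagger P_0\|$ are $O(1)$.

Put $\sigma^\pm=(\sigma^1\pm i\sigma^2)/2$, and multiply Eq. (14) at $x=\omega$ by $P_0\sigma^+$. The first term on the right is $o(u)$ by Eq. (32). The second is $O(g^2u)$ by Eq. (13c). The third is at most $\|P_0\sigma^+f_q\|\,\|L_q\Pi_\omega\|=o(u)$. Hence

$$
P_0\sigma^+A\Pi_\omega=o(u). \tag{34}
$$

*Raising.* Equation (17) gives $(P_0-\Pi_{x+2Q})A^\dagger\Pi_x=o(1)$ for $x\le\Omega-2Q$. It also gives $\|P_jA^\dagger P'\|=O(2^{-j}(M_j+g))$ for $j\ge1$. By Eq. (32),

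$$
(1-P_0)A^\dagger P'=o(1),\qquad\Pi_\omega\sigma^-(1-P_0)A^\dagger P'=o(u). \tag{35}
$$

*Oscillator states.* The operator $\hat a=P_0AP_0$ has norm $O(1)$. Equations (10), (13a), (33) and (35) show that $([\hat a,\hat a^\dagger]-2\kappa)P'=o(1)$.

Take unit vectors $\Phi$ and $\Psi$ in the range of $\Pi_\omega$, and let $\Phi_j=(\hat a^\dagger)^j\Phi$ for $0\le j\le m$. By induction on $j$,

$$
\Phi_j=\Pi_{\omega+2jQ}\Phi_j+o(1),\qquad\hat a\Phi_j=2\kappa j\,\Phi_{j-1}+o(1),\qquad\|\Phi_j\|^2=j!\,(2\kappa)^j+o(1).
$$

We now use the exact relation $[A,\sigma^+]=2\sigma^+$ together with Eqs. (34) and (35). For $j<m$ they give

$$
\langle\Phi_{j+1},\sigma^+\Psi\rangle=2\langle\Phi_j,\sigma^+\Psi\rangle+o(u).
$$

In this step $\Phi_j$ may be replaced by $P'\Phi_j$. The replacement costs only $o(u)$, because $\|P_0\sigma^+\Psi\|\le u$.

After $m$ steps we have $2^m|\langle\Phi,\sigma^+\Psi\rangle|\le u\|\Phi_m\|+o(u)$. Since $M(\omega)\le2\|\Pi_\omega\sigma^+\Pi_\omega\|$ and $\kappa/2\le1/m$,

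$$
M(\omega)\le2u\Big[\sqrt{m!/m^m}+o(1)\Big]\le u\Big[4m^{1/4}e^{-K}+o(1)\Big].
$$

Because $\nu<1$, we can fix $K$ so large that $4m^{1/4}e^{-K}\le\frac12\Lambda^{-\nu}$. Choosing $u_0$ small then proves Eq. (31).

*Completion of Result 1.* Take $\mu=u_0\Lambda^{-\nu}$ in Eq. (30), and set $E_*=c_\mu E_1$. If $E_*<1$, Eq. (5) is trivial.

Otherwise, $M\le1$ and $M(E_*)\le\mu$ imply $M(x)\le(x/E_*)^\nu$ for all $x\ge u_0^{1/\nu}E_*/\Lambda$. For smaller $\omega\ge1$ we apply Eq. (31) with $u=(\Lambda\omega/E_*)^\nu$, descending by one factor of $\Lambda$ at a time. Absorbing $c_\mu$ into the exponent gives Eq. (5).

*Proof of Result 2.* Let $\Psi$ be any normalized state and put $z=\langle H\rangle+1$. Let $\Psi_0$ be its component with energies in $[0,z]$, and $\Psi_j$ its component in $(2^{j-1}z,2^jz]$. Then $\|\Psi_j\|^2\le2^{1-j}$. We group the matrix elements of $\sigma^3$ by the larger of their two indices and obtain

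$$
|\langle\sigma^3\rangle|\le3\sum_{j\ge0}\|\Psi_j\|M(2^jz)\le C\sum_{j\ge0}2^{-j/2}\min\big\{1,(2^jz/E_*)^\nu\big\}\le C\sqrt{z/E_*}.
$$

The last step uses $\nu>1/2$. This is Eq. (6).

### C. Absence of screening at high energy

We now work on the whole Fock space, with a ground state $\Psi_{\rm g}$. We shall show that $\sigma^3\Psi_{\rm g}$ lies almost entirely below the energy $\omega$.

#### 1. Nucleon correlation functions

Call a level *outer* if $|\epsilon_k|>\omega$. Let $\psi^<$ be the sum of $c_k$ over the remaining levels, so that $\|\psi_\alpha^<\|^2\le3\omega$. For an outer level define

$$
G_k(t)={\rm sgn}(\epsilon_k)\,\Theta(\epsilon_kt)\,e^{-\epsilon_kt},
$$

where $\Theta$ is the step function. The sum $G$ of these functions satisfies $\frac32g\|G\|_1=\xi$ and $|G(t)|\le2/|t|$.

Consider time-ordered ground-state expectation values of the operators $X(t)=e^{tH}Xe^{-tH}$. Since $H\ge0$, each is bounded by the product of the operator norms. Let $\Sigma$ be any product of operators $\sigma^a(t_i)$, and let $\chi$ be $\psi_\beta$ or $\psi_\beta^<$.

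For an outer level, Eq. (8) is a first-order differential equation in $t$, and convolution with $G_k$ gives its unique bounded solution. Summing over the outer levels, we get

$$
\begin{aligned}
\langle{\rm T}\psi_\alpha(t)\chi^\dagger(0)\Sigma\rangle={}&\langle{\rm T}\psi^<_\alpha(t)\chi^\dagger(0)\Sigma\rangle+\iota\,G(t)\langle{\rm T}\Sigma\rangle\\
&-\int dt'\,G(t-t')\langle{\rm T}F_\alpha(t')\chi^\dagger(0)\Sigma\rangle.
\end{aligned} \tag{36}
$$

Here $\iota=1$ for $\chi=\psi_\alpha$, and $\iota=0$ otherwise.

The last expectation value is $g/2$ times a sum of three functions of the type on the left, up to phases, each with one more factor in $\Sigma$. We may therefore iterate Eq. (36). The remainder after $j$ iterations is at most $N\xi^j$. For $\chi=\psi_\beta^<$ we find

$$
|\langle{\rm T}\psi_\alpha(t)\psi_\beta^{<\dagger}(0)\Sigma\rangle|\le\frac{3\omega}{1-\xi}. \tag{37}
$$

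For $\chi=\psi_\beta$, the complex conjugate of Eq. (37) bounds the first term of Eq. (36). The convolutions obey $|t|\,|G|^{*(j+1)}(t)\le2(j+1)\|G\|_1^j$, because $|t|$ is at most the sum of the absolute values of the $j+1$ time differences. Hence

$$
|\langle{\rm T}\psi_\alpha(t)\psi_\beta^\dagger(0)\Sigma\rangle|\le\frac{3\omega+2/|t|}{(1-\xi)^2}. \tag{38}
$$

#### 2. Rotation of the meson isospin

Let $\mathcal N_>$ count the particles and holes in the outer levels. For $\epsilon_k>\omega$, Eq. (8) gives $c_{k\alpha}\Psi_{\rm g}=-(H+\epsilon_k)^{-1}F_\alpha\Psi_{\rm g}$. With Eq. (38),

$$
\|c_{k\alpha}\Psi_{\rm g}\|^2=\int_0^\infty dt\,t\,e^{-\epsilon_kt}\langle F_\alpha^\dagger e^{-tH}F_\alpha\rangle\le\frac{Cg^2}{(1-\xi)^2}\Big(\frac\omega{\epsilon_k^2}+\frac1{|\epsilon_k|}\Big).
$$

Holes obey the same bound. Summation over the outer levels gives $\langle\mathcal N_>\rangle\le Cg/(1-\xi)^2$.

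Let $U$ rotate the isospin of the meson and of the outer levels by $\pi$ about the third axis. On states with $\mathcal N_>=0$ it equals $i\sigma^3$. Hence $\|(U-i\sigma^3)\Psi_{\rm g}\|^2\le4\langle\mathcal N_>\rangle$.

By isospin symmetry, $U^\dagger HU$ is obtained from $H$ by rotating $\psi^<$ alone. Every term of $U^\dagger HU-H$ thus contains $g$ and at least one $\psi^<$ or $\psi^{<\dagger}$. Equation (37) gives $\langle U^\dagger HU\rangle\le Cg\omega/(1-\xi)$, and therefore $\|(1-\Pi_\omega)U\Psi_{\rm g}\|^2\le Cg/(1-\xi)$.

Together these estimates yield

$$
1-M(\omega)^2\le\|(1-\Pi_\omega)\sigma^3\Psi_{\rm g}\|^2\le\frac{Cg}{(1-\xi)^2},
$$

which is Result 3.

### D. Comparison between exact bounds and mean-field solution

We restore $d$. For $d\le\omega\le Nd$ we have $\xi\le(3g/d)[1+\ln(Nd/\omega)]$. Results 1 and 3 then imply, on the whole Fock space and for $E_*\ge4d$,

$$
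Nd\,\exp\Big[-\frac d{2g}-C\Big(\frac dg\Big)^{3/4}\Big]\le E_{\rm B}\le Nd\,\exp\Big[-\frac d{3g}+C\Big(\frac dg\Big)^{1/2}\Big]. \tag{39}
$$

The lower bound also holds at fixed nucleon number. Its leading exponent is that of the gap equation (4). Thus the fluctuations, taken to all orders, cannot make the binding weaker than mean-field theory predicts at this order. The exponent arises from Eq. (28), which is a one-sided form of Anderson's scaling equation $dy/d\ln\omega=-2y^2$ [6].

The upper bound shows that $E_{\rm B}/Nd$ is exponentially small in $d/g$. Scaling theory indicates that the true exponent is $d/2g$, but we have not closed the gap between $d/3g$ and $d/2g$.

The sign of $g$ enters Eq. (20) through $y\ge g>0$. For $g<0$ one has $\gamma>1$, so $y$ can vanish at a nonzero moment and the argument gives no screening. This agrees with the expected behavior of the isotriplet case.

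## IV. Discussion: Stability of Kondo effect against nuclear perturbations

### A. Isospin breaking

As in Ref. [5], raise all isospin-down levels by $\delta\epsilon>0$. At fixed nucleon number and fixed total $I_3$, this adds $\frac12\delta\epsilon\,\sigma^3$ to $H$, up to a constant. Take the sector with $I_3=0$ or $\pm1/2$. It contains a ground state of $H$, whose polarization is at most $C\sqrt{d/E_*}$ by Eq. (6).

Using this state as a trial state, we see that the lowest perturbed state of the sector satisfies

$$
\langle H\rangle\le\tfrac12\delta\epsilon\Big(|\langle\sigma^3\rangle|+C\sqrt{d/E_*}\Big).
$$

We insert this into Eq. (6) and solve the quadratic inequality. The result is

$$
|\langle\sigma^3\rangle|\le C\Big(\frac{\delta\epsilon}{E_*}+\sqrt{\frac d{E_*}}\Big). \tag{40}
$$

Now let $N\to\infty$ at fixed bandwidth $Nd$ and fixed $g/d$. The second term vanishes, so the zero-temperature isospin susceptibility of the meson is at most $C/E_*$. Finiteness of this susceptibility is the usual criterion for the Kondo effect [7,17].

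### B. Irregular levels and pairing

On the whole Fock space consider

$$
H'=H+\sum_{k,\alpha}\delta_{k\alpha}c_{k\alpha}^\dagger c_{k\alpha}+V,\qquad|\delta_{k\alpha}|\le\Delta,\qquad\Delta\ge d,
$$

with an arbitrary Hermitian $V$. The shifts may, for example, collect the levels into degenerate shells. Let $E_0'$ be the ground-state energy of $H'$. We show that every normalized state satisfies

$$
\langle H'\rangle-E_0'\ge C^{-1}E_*\langle\sigma^3\rangle^2-C\Big(\frac{\Delta^2}d+\Delta\ln N+\|V\|\Big). \tag{41}
$$

Let $\mathcal N$ count all particles and holes, and let $\mathcal N_>$ now count those with $|\epsilon_k|>4\Delta$. Then $\mathcal N\le\mathcal N_>+C\Delta/d$.

The operator $H-2\Delta\mathcal N_>$ has the form (1) with shifted levels $\tilde\epsilon_k$. Call it $\tilde H$ after subtracting its lowest eigenvalue, and let $\tilde\Psi$ be a ground state. Logarithmic bounds on the number of excitations in such states are known [14], and in our case there is a short proof.

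Consider $n\ge1$ levels with $E\le\tilde\epsilon_k<2E$ and one isospin component. We have $c_k\tilde\Psi=-(\tilde H+\tilde\epsilon_k)^{-1}F\tilde\Psi$, and the sum of these $c_k$ has norm $\sqrt n$. Therefore

$$
n\|(\tilde H+2E)^{-1}F\tilde\Psi\|\le\sqrt n,\qquad\sum_k\|c_k\tilde\Psi\|^2\le4n\|(\tilde H+2E)^{-1}F\tilde\Psi\|^2\le4.
$$

The same holds for holes. Summing over octaves gives $\langle\tilde\Psi,\mathcal N_>\tilde\Psi\rangle\le C\ln N$. Since $H\ge0$, it follows that $H-2\Delta\mathcal N_>\ge-C\Delta\ln N$. Consequently

$$
\Delta\mathcal N+\|V\|\le\tfrac12H+b,\qquad b=C(\Delta^2/d+\Delta\ln N)+\|V\|.
$$

After a constant is removed from $H'$, the difference $H'-H$ lies between $\pm(\Delta\mathcal N+\|V\|)$. Hence $H'\ge H/2-b$ and $E_0'\le b$. Equation (6) then gives Eq. (41).

For $V$ we may take the isovector or the isoscalar pairing interaction of Ref. [5], restricted to the levels within $\Delta$ of the Fermi energy. If its strength is at most $d$, then $\|V\|\le C\Delta^2/d$. The meson thus remains screened in the low-lying states of $H'$ whenever $\Delta^2/d+\Delta\ln N\ll E_*$.

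## V. Conclusion

We have proved that a $\bar D$ or $B$ meson coupled to many non-degenerate nucleon levels is screened for every sufficiently weak positive isospin exchange. Its binding energy is at least the mean-field value, to leading order in the exponent. Its isospin susceptibility is finite, and the screening is stable under the perturbations of Section IV. This extends the test of mean-field theory in Ref. [5] from a single coupling orbital to a full Fermi sea.

The constants have not been evaluated, and the bounds are informative only for $d\ll E_*$. They are therefore statements about the model, and not numerical predictions for a particular nucleus. Open problems include an upper bound with exponent $d/2g$, a level density that varies across the band, and pairing that acts on all levels.

## Appendix: Estimates at the band edges

We set $d=1$ and assume $g\le\zeta/8$. Let $e_k$ denote $c_{k\alpha}$ if $\epsilon_k\ge\zeta N/2$, and $c_{k\alpha}^\dagger$ if $\epsilon_k\le-\zeta N/2$. All edge levels in $Z$ and $R$ are of this kind. Equation (8) gives

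$$
(H+|\epsilon_k|)e_k=e_kH-F',\qquad\|F'\|\le\tfrac32g\sqrt N, \tag{A1}
$$

with $F'=F_\alpha$ at the top and $F'=-F_\alpha^\dagger$ at the bottom. On the whole Fock space, $H+|\epsilon_k|\ge\zeta N/2-2Ng\ge\zeta N/4$.

Applying Eq. (A1) to $\Pi_x$ gives $(\zeta N/4)\|e_k\Pi_x\|\le x\|e_k\Pi_x\|+\|F'\|$. For $x\le\zeta N/8$ we conclude that

$$
\|e_k\Pi_x\|\le Cg/\sqrt N. \tag{A2}
$$

Estimates of this type appear in Refs. [14,15]. The operator $Z_{qp}$ is a sum of at most $4\min(p,q)$ terms $e_k^\dagger e_l$ with coefficients of modulus one. Thus Eq. (A2) proves Eq. (13a).

Next let $e$ be the sum of $e_k$ over the top or the bottom $q$ levels, for one isospin component. By Eq. (12), every vector $\chi$ satisfies

$$
\|R_q^\dagger\chi\|\le Cg\sqrt N\,\max_e\|e\chi\|. \tag{A3}
$$

Let $\bar\epsilon$ be the smallest $|\epsilon_k|$ occurring in $e$. Summing Eq. (A1), we get

$$
(H+\bar\epsilon)e=eH-\sum_k(|\epsilon_k|-\bar\epsilon)e_k-qF'.
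$$

By the anticommutation relations, $\|e\|=\sqrt q$, and the middle sum has norm at most $q^{3/2}$. Hence $\|e(H+q)^{-1}\|\le C(\sqrt q+g\sqrt N)/N$ on the state space. Together with Eq. (A3), this proves Eq. (13b).

Finally, Eq. (A1) implies

$$
e_k(H+q)^{-1}=(H+q+|\epsilon_k|)^{-1}\big[e_k-F'(H+q)^{-1}\big].
$$

Since $e_k$ commutes with $\sigma^b$, Eq. (A2) yields

$$
\|e_k(H+q)^{-1}\sigma^b\Pi_x\|\le\frac CN\Big(\frac g{\sqrt N}+\frac{g\sqrt N}q\,\|f_q\sigma^b\Pi_x\|\Big).
$$

Summing over the $q$ levels and using Eq. (A3) proves Eq. (13c).
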